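\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbf{C}}\def\Z{\mathbf{Z}}\def\Q{\mathbf{Q}}
\def\g{\mathfrak{g}}\def\h{\mathfrak{h}}\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}\def\fm{\mathfrak{m}}\def\fq{\mathfrak{q}}\def\fs{\mathfrak{s}}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\tg{\tilde{\g}}\def\ha{\hat{\fa}}
\def\TT{\mathcal{T}^{(k)}}
\def\la{\lambda}\def\al{\alpha}\def\ep{\varepsilon}
\newcommand{\inn}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

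\title{The integrability of the periodic Kostant-Toda lattices of every level on a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben Abdeljelil proved that the periodic Full Kostant-Toda lattice of a simple Lie algebra is Liouville integrable, and asked whether the same holds for the lattices of level $k$, which join it to the periodic Toda lattice. We prove that it does, for every simple Lie algebra and every $k\geq1$: the spectral invariants and the rational Casimir functions provide an integrable system. We also determine exactly when the polynomial family conjectured by Ben Abdeljelil is integrable. For $G_2$ at level $2$, and in infinitely many other cases, no family of polynomials is sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L$ be a doubly infinite matrix of period $h$, with ones on the first superdiagonal, zeros above it, and zeros below the $k$-th subdiagonal. Let $L_-$ be its strictly lower triangular part. The Lax equation
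\begin{equation}\label{lax}
\dot L=[L,L_-]
\end{equation}
is the \emph{periodic Kostant-Toda lattice of level $k$} in type $A_{h-1}$. It has an analogue for every simple Lie algebra $\g$, with $h$ the Coxeter number. Level $1$ is the periodic Toda lattice, and level $h-1$ is the periodic Full Kostant-Toda lattice. We use the following notion of integrability.

\begin{definition}
Let $M$ be an irreducible Poisson variety of rank $2r$. A family of rational functions on $M$ is \emph{Liouville integrable} if it consists of $\dim M-r$ independent functions in involution. A Hamiltonian equation is Liouville integrable if its Hamiltonian belongs to such a family.
\end{definition}

Rational functions already occur in the integrability of the non-periodic full Toda lattices, due to Deift, Li, Nanda and Tomei \cite{DLNT}, Ercolani, Flaschka and Singer \cite{EFS}, and Gekhtman and Shapiro \cite{GS}. Periodic band matrices were studied by van Moerbeke and Mumford \cite{MM}, and the level $1$ lattice is classical for every $\g$ \cite{AMV}.

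Ben Abdeljelil \cite{BA} proved integrability at level $h-1$ for every $\g$. The last section of that article asks whether all the intermediate levels are integrable, and conjectures that an explicit family of polynomial spectral invariants is Liouville integrable. Li and Nie \cite{LN} settled type $A$. We know of no proof for the intermediate levels in the other types. Closely related Hitchin systems, with a regular semisimple leading term, are shown to be integrable in \cite{BBMY}. The difficulty here is that the lowest coefficient of $L$ is often not regular, and can be nilpotent on the whole phase space.

We answer the question and decide the conjecture.
\begin{enumerate}
\item[(1)] For every $\g$ and every $k\geq1$, the lattice of level $k$ is Liouville integrable, by means of spectral invariants and rational Casimir functions (Theorem~\ref{main}).
\item[(2)] The conjectured family is Liouville integrable exactly when $\g$ has type $A$, or $\gcd(k,h)\in\{1,h\}$, or $\g$ has type $C$ and $h/\gcd(k,h)$ is odd (Theorem~\ref{conj}). The case $k=h-1$ is the main theorem of \cite{BA}.
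\item[(3)] Every polynomial constant of motion depends algebraically on the spectral invariants. Consequently, rational functions cannot be avoided in (1) (Theorem~\ref{poly} and Corollary~\ref{nopoly}).
\end{enumerate}

Section~\ref{sdef} defines the lattices and Section~\ref{spoi} describes their Poisson structure. In Section~\ref{sint} we reduce (1) to a statement about formal loops and prove it, first for the classical algebras and then for the exceptional ones. No computer calculation is needed. Section~\ref{sconj} contains (2) and (3).

\section{Definition of the lattice of level $k$ on a simple Lie algebra}\label{sdef}

Let $\g$ be a complex simple Lie algebra of rank $\ell$, with Killing form $\inn\cdot\cdot$, Cartan subalgebra $\h$ and root system $\Phi$. The simple roots $\al_i$ are numbered as in \cite{Bou}, and $e_{\pm i}=e_{\pm\al_i}$. We write $|\al|$ for the height of a root, $\beta$ for the highest root, $h=|\beta|+1$, and $\rho^\vee=\sum\varpi_i^\vee$ for the sum of the fundamental coweights. Let $m_1\leq\dots\leq m_\ell$ be the exponents. Let $P_1,\dots,P_\ell$ be homogeneous generators of the invariant polynomials, with $\deg P_i=m_i+1$ and $P_1(x)=\frac12\inn xx$.

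Grade $\tg=\g[\la,\la^{-1}]$ by $\deg\la^je_\al=jh+|\al|$ and $\deg\la^j\h=jh$. We write $x=x_++x_-$ with $x_+\in\tg_{\geq0}$ and $x_-\in\tg_{<0}$. On $\tg$, the symbol $\inn\cdot\cdot$ denotes the constant term of the Killing form. Put $\Lambda=\sum_ie_i+\la e_{-\beta}\in\tg_1$.

\begin{definition}[\cite{BA}]
For $k\geq1$, the \emph{periodic Kostant-Toda lattice of level $k$} on $\g$ is equation \eqref{lax} on the phase space
\[
\TT=\Lambda+\tg_0+\tg_{-1}+\dots+\tg_{-k}.
\]
Its \emph{spectral invariants} are the coefficients $F_{j,i}$ in $P_i(L)=\sum_j\la^{-j}F_{j,i}(L)$.
\end{definition}

For reasons of degree, $F_{j,i}$ is constant if $j<0$ and is zero if $jh>k(m_i+1)$. Throughout, we put
\[
d=\gcd(k,h),\qquad n=h/d.
\]

We use the following results of Kostant \cite{Ko1,Ko2}. An element $x\in\g$ is regular if and only if the gradients $\nabla P_i(x)$ are independent, and they are then a basis of its centralizer. The cyclic element $\Lambda(\la)$ is regular semisimple for $\la\neq0$. There are $\#\{i:m_i\geq j\}$ roots of height $j\geq1$, and $m_i+m_{\ell+1-i}=h$. Hence $\dim\tg_j=\ell+\#\{i:m_i\equiv j\bmod h\}$.

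\begin{lemma}\label{alcove}
Let $\xi$ be a coweight such that $h\nmid\al(\xi)$ for every root $\al$. Then the grading $\deg\la^je_\al=jh+\al(\xi)$ is carried to the one above by a $\C[\la^{\pm1}]$-linear automorphism of $\tg$ which preserves the $P_i$.
\end{lemma}
\begin{proof}
The only coweight in the $h$-fold dilate of the open fundamental alcove is $\rho^\vee$. So $\xi/h$ and $\rho^\vee/h$ are conjugate under the affine Weyl group, whose elements lift to such automorphisms.
\end{proof}

\section{Poisson structure on the phase space}\label{spoi}

The form $\inn\cdot\cdot$ identifies $\TT$ with the dual of the algebraic Lie algebra $\fq=\tg_{\geq0}/\tg_{>k}$. The $R$-bracket of \cite{BA} is the resulting Lie--Poisson structure. Its value at $L$ is the form
\[
\omega_L(x,y)=\inn L{[x,y]},\qquad x,y\in\fq .
\]
By the Adler--Kostant--Symes theorem \cite{AMV}, equation \eqref{lax} is Hamiltonian, with Hamiltonian $H=F_{0,1}$.

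Let $Z\subset\tg$ be the span of the vectors $\la^j\nabla P_i(L)$, $j\in\Z$. Write $Z_{<0}=Z\cap\tg_{<0}$, and similarly for other ranges of degrees. The differentials of the spectral invariants at $L$ span the image $S_L$ of $Z$ under the map $z\mapsto z_+\in\fq$. Let $S_L^\perp$ be its orthogonal for $\omega_L$. We call $L$ \emph{admissible} if $L(\la)$ is regular for every $\la\neq0$.

\begin{lemma}\label{global}
A generic $L\in\TT$ is admissible. For admissible $L$, the following hold.
\begin{enumerate}
\item[(1)] $Z$ is the centralizer of $L$, and $Z_{<0}$ is spanned by the $\la^j\nabla P_i(L)$ with $j<0$.
\item[(2)] Every element of $S_L^\perp$ has the form $u_+$, with $u\in\tg$ and $[L,u]\in\tg_{>0}$.
\item[(3)] If $[L,u],[L,v]\in\tg_{>0}$, then $\omega_L(u_+,v_+)=-\inn L{[u,v]}$. In particular $S_L$ is isotropic.
\item[(4)] $\dim S_L=\dim Z/(Z_{<0}\oplus Z_{>k})$ and $\codim S_L^\perp=\dim Z/(Z_{<0}\oplus Z_{\geq0})$.
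\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\la\neq0$. The values $L(\la)$ fill an affine subspace whose direction contains the plane spanned by $\rho^\vee$ and $\sum e_{-i}$. The non-regular elements form a closed cone which meets this plane only at $0$. They cannot contain a hypersurface of the affine subspace, because its asymptotic cone would meet the plane in at least a line. So $L(\la)$ is non-regular only in codimension at least two. Letting $\la$ vary proves the first assertion.

(1) The $\nabla P_i(L)$ are a basis of the centralizer at each $\la\neq0$. The highest term of $\la^j\nabla P_i(L)$ is $\la^j\nabla P_i(\Lambda)$, of degree $jh+m_i$, and these terms form a basis of the centralizer of $\Lambda$. Both claims follow.

(2) Let $x\in\tg_{\geq0}$ represent an element of $S_L^\perp$, and let $v$ be the part of $[L,x]$ of degree $\leq0$. Then $\inn vz=\omega_L(x,z_+)=0$ for all $z\in Z$. Since $\ad L(\la)$ has constant rank on $\C^*$, we get $v=[L,y]$ for some $y\in\tg$. If the highest term of $y$ has degree $\geq0$, it commutes with $\Lambda$, and we remove it by subtracting an element of $Z$. We may therefore assume that $y\in\tg_{<0}$, and take $u=x-y$.

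(3) The element $L$ is orthogonal to $[u_+,v]$ and $[u,v_+]$ by hypothesis, and to $[u_-,v_-]$ by degree. Now expand $[u-u_+,v-v_+]$.

(4) For $z\in Z$ we have $[L,z_+]=-[L,z_-]\in\tg_{\leq0}$. On the other hand, $z_+\in\ker\omega_L$ means that $[L,z_+]\in\tg_{>0}$. This happens if and only if $z_+$ and $z_-$ lie in $Z$. It happens in particular when $z_+\in\tg_{>k}$. Both formulas follow.
\end{proof}

\section{The Liouville integrability of the lattice of level $k$}\label{sint}

\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra, let $k\geq1$, and let $2r$ be the rank of $\TT$. There are $r$ spectral invariants, one of which is $H$, and $\dim\TT-2r$ rational Casimir functions which together form a Liouville integrable family.
\end{theorem}

The theorem rests on the next statement, whose proof occupies the rest of this section.

\begin{proposition}\label{key}
For $L$ outside a countable union of proper subvarieties of $\TT$, the space $S_L^\perp$ is isotropic.
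\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Take such an $L$, admissible and of maximal rank. We have
\[
S_L+\ker\omega_L\subset S_L^\perp\subset S_L^{\perp\perp}=S_L+\ker\omega_L .
\]
So the image of $S_L$ in $\fq/\ker\omega_L$ is Lagrangian. Hence $r$ of the spectral invariants have generically independent Hamiltonian vector fields. We can include $H$, whose vector field is not zero. By Rosenlicht's theorem \cite{Ro}, the rational invariants of the coadjoint action on $\fq^*$ have transcendence degree $\dim\fq-2r$. They are the required Casimir functions.
\end{proof}

\subsection{A local criterion}

The tools of this subsection come from the theory of graded Lie algebras \cite{Vi} and of Moy--Prasad filtrations. The use of an $\fsl_2$-triple to lower a pole is borrowed from the reduction theory of formal connections \cite{BV}.

Let $\fa$ be a reductive Lie algebra with a non-degenerate invariant form. Let $\theta$ be an automorphism of finite order which preserves the form. For $u\in\Q$, put $\fa_u=\ker(\theta-e^{2\pi iu})$. Let $\ha$ be the algebra of formal series $\sum t^ux_u$, with $x_u\in\fa_u$ and exponents bounded below. It carries the constant term pairing.

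If $\eta\in\fa_0$ is semisimple with rational eigenvalues, we can \emph{regrade} $\ha$ by adding the eigenvalue of $\ad\eta$ to the degree. This replaces $\theta$ by $\theta\exp(2\pi i\ad\eta)$. Primes will refer to the new grading.

Let $s>0$ and $c>-s/2$, and put $V=\ha_{\geq-s}$ and $N=\ha_{\geq c}$. A class in $V/N$ is \emph{good} if each of its elements $\gamma$ satisfies
\[
[\gamma,x]\in N\ \text{ and }\ [\gamma,y]\in N\quad\Longrightarrow\quad\inn\gamma{[x,y]}=0\qquad(x,y\in\ha).
\]
We say that $\fa$ has \emph{property $I(s,c)$} if the good classes contain a dense open subset of $V/N$. We shall use three elementary facts.
\begin{itemize}
\item The property passes to direct sums of graded ideals, and holds for abelian algebras.
\item $I(s,c)$ implies $I(s,c')$ for $c'\geq c$. It also implies $I(s+1,c)$, because $tN\subset N$.
\item The connected group $\mathcal G$ with Lie algebra $\ha_{\geq0}$ acts algebraically on $V/N$ and preserves goodness. So it suffices to find a constructible set of good classes whose $\mathcal G$-saturation is dense.
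\end{itemize}

We grade $\g$ by $\theta=\exp(2\pi i\ad\rho^\vee/h)$. Then $\tg_j$ is identified with $t^{j/h}\g_{j/h}$. For $s=k/h$ and $c=1/h$, the map $\TT\to V/N$ is bijective. By Lemma~\ref{global}(2) and (3),
\begin{equation}\label{goal}
\text{property $I(k/h,1/h)$ for $\g$ implies Proposition~\ref{key}.}
\end{equation}

\begin{lemma}\label{reg}
Suppose that, for some regrading (possibly trivial) and some $s'\geq0$, we have $V\subset\ha'_{\geq-s'}$ and $N\subset\ha'_{>-s'/2}$. If some element of $V$ has a regular coefficient in new degree $-s'$, then $I(s,c)$ holds.
\end{lemma}
\begin{proof}
We work in the new grading. Regularity of the coefficient $\gamma_{-s'}$ is a non-empty open condition on the class of $\gamma$. Assume it, and let $[\gamma,y]\in N$.

If the lowest term $t^uy_u$ of $y$ has $u\leq s'/2$, then $y_u$ commutes with $\gamma_{-s'}$. So $y_u=\nabla P(\gamma_{-s'})$ for an invariant polynomial $P$. Take the series $t^u\nabla P(t^{s'}\gamma)$ and project its coefficient of $t^v$ to $\fa'_v$, for every $v$. The result lies in $\ha$, commutes with $\gamma$, and has the same lowest term as $y$.

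After finitely many subtractions of such elements, we have $y\in\ha'_{>s'/2}$. These subtractions do not change $\inn\gamma{[x,y]}=\inn{[\gamma,x]}y$, which is now zero whenever $[\gamma,x]\in N$.
\end{proof}

\begin{corollary}\label{sl2}
Let $[\fa,\fa]$ be a sum of copies of $\fsl_2$. Suppose that each of its minimal graded ideals has a non-zero component in some degree $\sigma\in[0,s]$ with $c>-\sigma/2$. Then $I(s,c)$ holds. The hypothesis is satisfied if $c>0$. It is also satisfied if $c=0$, $s\geq\frac12$ and no simple ideal lies in $\fa_0$.
\end{corollary}
\begin{proof}
The automorphism $\theta$ permutes the factors of a minimal graded ideal transitively. So every non-zero homogeneous element of that ideal is regular. Apply Lemma~\ref{reg} to the ideal, with $s'$ the largest such $\sigma$. For the last two assertions, note that the degree $0$ always occurs, and that the set of degrees is stable under $u\mapsto1-u$.
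\end{proof}

\begin{lemma}\label{descent}
Let $Y\in\fa_{-s}$ be semisimple, with centralizer $\fm$. If $\fm$ has property $I(s,c)$, then so does $\fa$.
\end{lemma}
\begin{proof}
Write $\fa=\fm\oplus\mathfrak p$ with $\mathfrak p=[Y,\fa]$. Consider the $\gamma\in\hat\fm_{\geq-s}$ whose class is good for $\fm$ and for which $\ad\gamma_{-s}$ is invertible on $\mathfrak p$. Their classes contain a dense open subset of $\hat\fm_{\geq-s}/\hat\fm_{\geq c}$. Its $\mathcal G$-saturation is dense in $V/N$, because $[\gamma,\ha_{\geq0}]+\hat\fm_{\geq-s}=V$.

Since $c+s>0$, any element of $\gamma+N$ is conjugate under $\exp\ad\ha_{\geq c+s}$ to some $\gamma'\in\gamma+\hat\fm_{\geq c}$: remove its components in $\mathfrak p$ one degree at a time. The orthogonal decomposition $\ha=\hat\fm\oplus\hat{\mathfrak p}$ is stable under $\ad\gamma'$. The required implication holds on $\hat\fm$ by hypothesis. If $y\in\hat{\mathfrak p}$ and $[\gamma',y]\in N$, then $y\in\ha_{\geq c+s}$, which is orthogonal to $N$ because $2c+s>0$. So the class of $\gamma$ is good for $\fa$.
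\end{proof}

Now let $e\in\fa_{-s}$, $\eta\in\fa_0$ and $f\in\fa_s$ span a copy of $\fsl_2$, with $[\eta,e]=e$ and $[\eta,f]=-f$. We regard $e$ and $f$ as the elements $t^{-s}e$ and $t^sf$ of $\ha$. A vector of degree $u$ and $\eta$-weight $w$ has \emph{offset} $\nu=u+sw$. The copy of $\fsl_2$ preserves offsets. A \emph{critical number} is a number $-\nu/(w+1)$ such that $\ha$ contains an irreducible submodule of offset $\nu$ and highest weight $w$.

\begin{lemma}\label{move}
Let $0<s'\leq s$, and regrade by $(s-s')\eta$, so that the new degree is $\nu-s'w$. Suppose that $(s',s]$ contains no critical number, and that $N\subset N'=\ha'_{\geq c'}$ with $c'>-s'/2$. If the new grading has property $I(s',c')$, then the old one has property $I(s,c)$.
\end{lemma}
\begin{proof}
Put $V'=\ha'_{\geq-s'}$. The lowest weight vector of a submodule as above has degree $\nu+sw$. It lies in $V$ if and only if $-\nu/(w+1)\leq s$, and similarly for $V'$. Hence $V$ and $V'$ have the same intersection with $\ker\ad f$. Since $\ha=[e,\ha]\oplus\ker\ad f$, we obtain
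\[
V=[e,\ha_{\geq0}]+V\cap V',\qquad V'=[e,\ha'_{\geq0}]+V\cap V'.
\]
Moreover $e\in V\cap V'$. So the $\mathcal G'$-saturation of $V\cap V'$ is dense in $V'/N'$. Therefore a dense open subset of $(V\cap V')/N$ maps to good classes of $V'/N'$. Its elements are good classes of $V/N$, because $N\subset N'$. By the first equality, its $\mathcal G$-saturation is dense in $V/N$.
\end{proof}

We shall recognize regular elements by the following theorem. It combines Reeder's characterization of elliptic regular automorphisms \cite[Theorem~1]{Re} with the classification of stable gradings in \cite{RLYG}.

\begin{theorem}[\cite{Re,RLYG}]\label{reeder}
Let $\fa$ be simple, with $R$ roots, and let $\theta$ have order $M$. If $\dim\fa_0=R/M$, then $\fa_{j/M}$ contains a regular semisimple element for every $j$ prime to $M$.
\end{theorem}

Suppose that $\fa_0$ is abelian, and that $\fa$ is either $\fsl_3$ with $\theta$ outer or $\fso_8$ with $\theta$ in a triality component. By \cite[Chapter~8]{Kac}, $\ha$ has type $A_2^{(2)}$ or $D_4^{(3)}$. Its simple roots have positive degrees, which satisfy
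\[
2\sigma_1+\sigma_2=\tfrac12,\qquad\text{respectively}\qquad\sigma_0+2\sigma_1+\sigma_2=\tfrac13.
\]
Here $\sigma_2$ is the degree of the long simple root. In the first case we put $\sigma_0=0$.

\begin{corollary}\label{twisted}
In this situation, $I(s,c)$ holds if $\sigma_0+\sigma_1<1-s\leq\sigma_2$ and $c>-\sigma_2$.
\end{corollary}
\begin{proof}
Regrade so that the short simple roots have degree $0$. The new automorphism has order $M=2$ or $3$, with fixed algebra $\fso_3$ or $\fsl_3$. So Theorem~\ref{reeder} applies to it. The inequalities give $V=\ha'_{>-1}$ and $N\subset\ha'_{\geq0}$. Use Lemma~\ref{reg} with $s'=1-1/M$.
\end{proof}

\subsection{The classical Lie algebras}\label{sclass}

We first dispose of two cases for arbitrary $\g$. Put $s=k/h$. If $d=h$, then $\g_{-s}=\h$. If $d=1$, then Lemma~\ref{alcove} with $\xi=-k\rho^\vee$ shows that $\g_{-s}$ contains a conjugate of $\Lambda(1)$. In both cases Lemma~\ref{reg} applies. We may thus assume that $1<d<h$.

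\medskip\noindent\textbf{Case $A_\ell$.} The elements of $\g_{-s}$ are weighted permutation matrices with $d$ cycles of length $n$. A generic one has distinct eigenvalues, and Lemma~\ref{reg} applies.

\medskip\noindent\textbf{Cases $B_\ell$, $C_\ell$, $D_\ell$.} Grade the standard representation $W$ by the eigenvalues of $\rho^\vee/h$ modulo $\Z$. In type $C$, each element of $\frac1{2h}+\frac1h\Z$ occurs once. In types $B$ and $D$, each element of $\frac1h\Z$ occurs once, and there is an additional summand $W_\circ$. It has the degree $\frac12$ in type $B$, and the degrees $0,\frac12$ in type $D$. A graded quadratic space is determined up to isomorphism by its degrees.

For coprime $a,\mu\geq1$ and a rational $s>0$, let $W(a,\mu,s)$ be the orthogonal sum of $W_\circ$ and of the space with degrees
\begin{equation}\label{chains}
\frac a4+js,\qquad\frac a4+\frac12+js\qquad\Big(j=-\frac{\mu-1}2,-\frac{\mu-3}2,\dots,\frac{\mu-1}2\Big).
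\end{equation}

\begin{lemma}\label{euclid}
Define the integers $a',\mu'$ by $a\mu'-a'\mu=1$ and $1\leq\mu'\leq\mu$. If
\[
\frac{a+a'}{\mu+\mu'}\leq2s\leq\frac a\mu,
\]
then $\fso(W(a,\mu,s))$ has property $I(s,0)$.
\end{lemma}
\begin{proof}
We argue by induction on $\mu$. If $\mu=1$, the algebra is $\fso_3$ or $\fso_4$, its part of degree $0$ is abelian, and $2s\geq a-\frac12$. For $a\geq2$ we have $s\geq\frac12$. For $a=1$ we have $s\geq\frac14$, and the algebra is generated in degrees $\pm\frac14$. In both cases Corollary~\ref{sl2} applies.

Let $\mu\geq2$. Write $W(a,\mu,s)=(K\otimes\C^\mu)\oplus W_\circ$. Here $\C^\mu$ is an irreducible $\fsl_2$-module, and $K$ is a plane with offsets $\frac a4$ and $\frac a4+\frac12$. The form on $K$ is symmetric if $\mu$ is odd and alternating if $\mu$ is even. Decomposing the second exterior square, we find that the doubled critical numbers are of two kinds.
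\begin{itemize}
\item From $\bigwedge^2(K\otimes\C^\mu)$ and $\bigwedge^2W_\circ$ come fractions with denominator at most $\mu$. The fraction $a/\mu$ is not among them. Indeed, the component of highest weight $\mu-1$ has multiplicity space $\bigwedge^2K$, whose offset is $(a+1)/2$ modulo $\Z$.
\item From $K\otimes\C^\mu\otimes W_\circ$ come fractions $b/(\mu+1)$ with $b\equiv a\bmod2$.
\end{itemize}
A fraction strictly between $a'/\mu'$ and $a/\mu$ has denominator at least $\mu+\mu'$, with equality only for the mediant. Put
\[
(b,\kappa)=\begin{cases}(a+a',\mu+1)&\text{if $\mu'=1$ and $a'$ is even,}\\(a',\mu')&\text{otherwise,}\end{cases}\qquad 2s'=\frac b\kappa .
\]
Then $0<s'\leq s$, we have $a\kappa-b\mu=1$, and $(s',s]$ contains no critical number.

The degree $\nu-xw$ of a vector of weight $w\neq0$ vanishes only when $2x$ is a fraction with denominator less than $\mu$. There is no such fraction in $(a'/\mu',a/\mu]$. Hence $\ha_{\geq0}\subset\ha'_{\geq0}$. By Lemma~\ref{move}, it remains to prove $I(s',0)$ for $\fso(W(a,\mu,s'))$.

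At $s'$, the degrees \eqref{chains} become
\[
\frac{1+bi}{4\kappa},\qquad\frac{1+bi}{4\kappa}+\frac12\qquad(i=1,3,\dots,2\mu-1).
\]
Any $\kappa$ consecutive odd values of $i$ give each element of $\Gamma=\frac{1+b}{4\kappa}+\frac1{2\kappa}\Z$ once modulo $\Z$. Let $U$ be the quadratic space with these $2\kappa$ degrees. There is a $T\in\fso(U)_{-s'}$ with distinct non-zero eigenvalues:
\begin{itemize}
\item If $b$ is odd, take a basis $v_i$, $i\in\Z/2\kappa$, of degree $-is'$, with $(v_i,v_j)=(-1)^i\delta_{i+j,0}$. Put $Tv_i=v_{i+1}$.
\item If $b$ is even, then $\kappa$ is odd. The space $U$ is the sum of two dual isotropic subspaces, with degrees $\pm\frac1{4\kappa}+\frac1\kappa\Z$. Let $T$ be a cyclic shift on the first and minus its transpose on the second.
\end{itemize}

Suppose that $\kappa=\mu+1$. Then $b=a'\kappa+1$ is odd, and the missing value $i=-1$ corresponds to the degrees $0$ and $\frac12$. In type $D$ our space is $U$, and $T$ is regular. In type $B$ it is $v_0^\perp$, and $v_1\mapsto\dots\mapsto v_{2\kappa-1}\mapsto0$ is a regular nilpotent element. Lemma~\ref{reg} applies in both cases.

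Otherwise, write $\mu=q\kappa+\mu_1$ with $q\geq1$ and $0\leq\mu_1<\kappa$. Our space is $U^q\oplus W_1$. Let $Y$ act by generic multiples of $T$ on the $q$ copies of $U$, and by zero on $W_1$. Its centralizer is the sum of an abelian algebra and of $\fso(W_1)$.

If $\mu_1=0$, then $W_1=W_\circ$ and this centralizer is abelian. If $\mu_1>0$, then $W_1=W(a_1,\mu_1,s')$ with $a_1=a-qb$, and $a_1\kappa-b\mu_1=1$. Since $\kappa>\mu_1$, we have $(b,\kappa)=(a_1',\mu_1')+j(a_1,\mu_1)$ with $j\geq1$. So $s'$ satisfies the hypothesis of the lemma for $(a_1,\mu_1)$. Lemma~\ref{descent} completes the induction.
\end{proof}

We return to $s=k/h$ and choose a graded orthogonal decomposition $W=W'\oplus W''$. In type $C$, take $W'=0$. In types $B$ and $D$ with $k$ odd, take $W'=W_\circ$. In types $B$ and $D$ with $k$ even, write $2s=a/\mu$ in lowest terms and take $W'=W(a,\mu,s)$. This is possible because the degrees \eqref{chains} then form the coset $\frac s2+\frac1{2\mu}\Z\subset\frac1h\Z$.

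The degrees of $W''$ have multiplicity one, and fall into cycles of length $n$ under $u\mapsto u-s$. In the orthogonal cases none of them satisfies $2u\equiv s$, so skew-symmetry does not force any entry of an element of degree $-s$ to vanish. Let $Y\in\g_{-s}$ be generic among the elements supported on $W''$. On each cycle, its eigenvalues are the $n$-th roots of a non-zero number, and only opposite cycles can share eigenvalues. So $Y$ is semisimple, and its centralizer is the sum of $\fso(W')$, an abelian algebra and copies of $\fsl_2$. Lemma~\ref{euclid}, Corollary~\ref{sl2} and Lemma~\ref{descent} give $I(s,1/h)$. By \eqref{goal}, Proposition~\ref{key} holds for the classical algebras.

\subsection{The exceptional Lie algebras}\label{sexc}

We still assume that $1<d<h$, and put $s=k/h$. Each pair $(\g,d)$ appears in Table~\ref{t1} or in Table~\ref{t3}. The facts about roots of given height that we use can be read off from the plates of \cite{Bou}; see also \cite{Po}. Whenever we apply Lemma~\ref{descent}, we write $\fs=[\fm,\fm]$.

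In Table~\ref{t1}, $\al_p$ has coefficient $d$ in $\beta$. The subalgebra $\fl$ has the simple roots $\al_0=-\beta$ and $\al_i$, $i\neq p$. Let $c_p(\al)$ be the coefficient of $\al_p$ in $\al$. The roots of $\fl$ are those with $d\mid c_p(\al)$. In every row $d<m_2$, and
\begin{equation}\label{dagger}
(\text{height of }\al\text{ in }\fl)+(\text{coefficient of }\al_0\text{ in }\al)<n\quad\text{for each positive root $\al$ of }\fl.
\end{equation}
The space $\g/\fl$ is the sum of $d-1$ modules, one for each non-zero value of $c_p$ modulo $d$. The last two columns give the highest weights of the principal $\fsl_2$ of $\fl$, on $\fl$ and on any one of these modules.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccc|c|ll}
&$\g$&$d$&$n$&$p$&$\fl$&on $\fl$&on each other summand\\\hline
(a)&$G_2$&2&3&2&$2A_1$&$1,1$&$1,2$\\
&$F_4$&3&4&2&$2A_2$&$1,1,2,2$&$1,1,2,3$\\
&$E_6$&3&4&4&$3A_2$&$1,1,1,2,2,2$&$0,1,1,1,2,2,3$\\
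&$E_7$&2&9&2&$A_7$&$1,2,\dots,7$&$0,2,2,4,4,5,6,8$\\
&$E_8$&2&15&1&$D_8$&$1,3,5,7,7,9,11,13$&$2,4,5,7,8,9,11,14$\\
&$E_8$&3&10&2&$A_8$&$1,2,\dots,8$&$1,3,3,4,5,6,7,9$\\
&$E_8$&5&6&5&$2A_4$&$1,1,2,2,3,3,4,4$&$1,1,2,2,3,3,4,5$\\\hline
(b)&$F_4$&2&6&1&$C_3+A_1$&&\\
&$E_6$&2&6&2&$A_5+A_1$&&\\
&$E_7$&3&6&3&$A_5+A_2$&&
\end{tabular}
\caption{Pairs $(\g,d)$ attached to a node of the extended Dynkin diagram.}\label{t1}
\end{table}

\medskip\noindent\textbf{Case 1: Table~\ref{t1}, with $k\equiv d\bmod h$.} Here we prove Proposition~\ref{key} directly. Put $\xi=k\rho^\vee-\varpi_p^\vee$. If $h\mid\al(\xi)$, then $\al$ is a root of $\fl$. But modulo $h$ we have $\al_i(\xi)\equiv d$ for $i\neq0,p$, and $\al_0(\xi)\equiv2d$. So \eqref{dagger} excludes this. By Lemma~\ref{alcove}, we may work with the grading
\[
\deg\la^je_\al=jh-k|\al|+c_p(\al).
\]
In this grading, the regular nilpotent element $\gamma=\sum_{i\geq1}e_i$ has components of degrees $-k$ and $1-k$.

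The vectors $\la^j\nabla P_i(\gamma)$ are independent, and each is a combination of vectors $\la^je_\al$ with $|\al|=m_i$. The degrees of these are non-zero and lie between $jh-km_i$ and $jh-km_i+d$. Since $d$ divides $jh-km_i$, we conclude that
\begin{itemize}
\item those with $jh<km_i$ are independent modulo $\tg_{\geq0}$;
\item those with $jh<k(m_i+1)$ are independent modulo $\tg_{>k}$.
\end{itemize}
These are countably many open conditions on $\gamma\in\C\Lambda+\tg_0+\dots+\tg_{-k}$, and they are invariant under scaling. So they hold for $L\in\TT$ outside a countable union of proper subvarieties. For such an admissible $L$, Lemma~\ref{global}(1) and (4) give
\[
\dim S_L+\codim S_L^\perp\ \geq\ \Sigma(k):=\sum_{i=1}^\ell\Big(\Big\lceil\frac{k(m_i+1)}h\Big\rceil+\Big\lceil\frac{km_i}h\Big\rceil\Big).
\]
For any divisor $k$ of $h$, the symmetry of the exponents yields
\begin{equation}\label{count}
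\Sigma(k)=\sum_i\Big(\Big\lfloor\frac{km_i}h\Big\rfloor+1+\Big\lceil\frac{k(h-m_i)}h\Big\rceil\Big)=(k+1)\ell .
\end{equation}
Since $d<m_2$, this equals $\dim\TT-1$ when $k=d$. Both $\Sigma(k)$ and $\dim\TT$ increase by $\dim\g$ when $k$ increases by $h$. Hence $\dim S_L^\perp/S_L\leq1$, and $S_L^\perp$ is isotropic.

\medskip
In the remaining cases we prove $I(s,1/h)$. It suffices to do so for $k<h$.

\medskip\noindent\textbf{Case 2: Table~\ref{t1}(a), with $k\neq d$.} In these rows $\gcd(d,n)=1$. Put $\xi=-k\rho^\vee+n\varpi_p^\vee$. If $h\mid\al(\xi)$, then again $\al$ is a root of $\fl$. All the simple roots of $\fl$ take the value $-k$ modulo $h$ on $\xi$, so \eqref{dagger} excludes this. By Lemma~\ref{alcove}, we may assume that the principal nilpotent element $e$ of $\fl$ has degree $-s$.

Modulo $\Z$, the offset is a homomorphism on the root lattice which vanishes on the roots of $\fl$. It is not zero, for otherwise all degrees would lie in $\frac1n\Z$. As $d$ is prime, the offsets are the integers on $\fl$, and the elements of $\frac1d\Z\setminus\Z$ on the other summands. The critical numbers can therefore be read off from Table~\ref{t1}.

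Table~\ref{t2} gives the largest critical number $s'\leq s$. Let $M$ be the least common multiple of $d$ and the denominator of $s'$. The new degrees lie in $\frac1M\Z$, and all weights satisfy $|w|\leq n-1$. So $N\subset\hat\g'_{\geq c'}$, where $c'$ is $-(n-1)(s-s')$ rounded up to $\frac1M\Z$. The dimension of $\g'_0$ is the number of weights $w$ of $\fl$ with $s'w\in\Z$, plus the number of weights of one other summand with $s'w\in\frac1d\Z\setminus\Z$.

\begin{table}[ht]
\centering\small
\begin{tabular}[t]{cccccc}
$\g$&$k$&$s$&$s'$&$c'$&$\dim\g'_0$\\\hline
$G_2$&4&2/3&1/2&0&6\\
$F_4$&9&3/4&2/3&0&16\\
$E_6$&9&3/4&2/3&0&24\\
$E_7$&4&2/9&3/14&0&9\\
$E_7$&10&5/9&1/2&0&63\\
$E_8$&4&2/15&1/8&0&30\\
$E_8$&8&4/15&1/4&0&60\\
$E_8$&14&7/15&11/24&$-1/12$&10\\
$E_8$&16&8/15&1/2&0&120\\
$E_8$&9&3/10&7/24&$-1/24$&10\\
$E_8$&21&7/10&2/3&0&80\\
$E_8$&25&5/6&4/5&0&48
\end{tabular}\qquad
\begin{tabular}[t]{ccccc}
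$\g$&$k$&$s$&$s'$&$c'$\\\hline
$E_7$&8&4/9&3/7&$-1/14$\\
$E_7$&14&7/9&3/4&0\\
$E_7$&16&8/9&7/8&0\\
$E_8$&22&11/15&13/18&$-1/9$\\
$E_8$&26&13/15&6/7&$-1/14$\\
$E_8$&27&9/10&8/9&0\\
$E_8$&28&14/15&13/14&0
\end{tabular}
\caption{The regradings of Case 2.}\label{t2}
\end{table}

In every row $c'>-s'/2$. By Lemma~\ref{move}, it suffices to prove $I(s',c')$ for the new grading. In the left half of Table~\ref{t2}, the denominator of $s'$ is $M$ and $\dim\g'_0=|\Phi|/M$. So Theorem~\ref{reeder} and Lemma~\ref{reg} apply. For the right half we apply Lemma~\ref{descent} to an explicit semisimple element $Y\in\g'_{-s'}$. Until the end of this case, degrees and $\theta$ refer to the new grading.

\smallskip\emph{$E_7$, $k=8,14,16$.} We have $\g=\fsl_8\oplus\bigwedge^4\C^8$, and the matrix unit $E_{ij}$ has degree $-s'(j-i)$. The roots take on $Y\in\fsl_8$ the following values: the differences of two eigenvalues, and the sums of four distinct eigenvalues.

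For $k=8$, let $Y$ be the $7$-cycle on the first seven basis vectors, extended by zero. It is regular in $\g$.

For $k=16$, let $Y$ be the $8$-cycle. Six sums vanish, namely those formed by two pairs of opposite eigenvalues, and $\fs$ has type $3A_1$. The Cartan subalgebra spanned by $Y,\dots,Y^7$ has no component of degree $0$. So no simple ideal of $\fs$ lies in degree $0$, and Corollary~\ref{sl2} applies.

For $k=14$, let $Y$ be a generic combination of the $4$-cycles on the first four and on the last four basis vectors. Again $\fs$ has type $3A_1$. The part of degree $0$ of the Cartan subalgebra $\fm\cap\fsl_8$ is spanned by $\mathrm{diag}(1,1,1,1,-1,-1,-1,-1)$. A simple ideal in degree $0$ would have its coroot on this line. It would thus contain the wedge product of the first four basis vectors. That vector has weight $8$, hence degree $\frac12$ modulo $\Z$. So Corollary~\ref{sl2} applies again.

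\smallskip\emph{$E_8$, $k=27$.} We have $\g=\fsl_9\oplus\bigwedge^3\C^9\oplus\bigwedge^6\C^9$. Let $Y$ be the $9$-cycle. Exactly three sums of three distinct ninth roots of unity vanish, so $\fs=\fsl_3$. The automorphism $\theta$ permutes the three corresponding roots cyclically. Hence it acts on $\fs$ as a Coxeter automorphism, of order $3$. Lemma~\ref{reg} applies to $\fs$, with a regular coefficient in degree $-\frac23$.

\smallskip\emph{$E_8$, $k=26,28$.} Use coordinates in which the roots of $\fl$ are $\pm\ep_i\pm\ep_j$ and $\eta=(7,6,\dots,0)$.

For $k=26$, let $Y$ be the cyclic element of the subalgebra $A_6$ on $\ep_1,\dots,\ep_7$. It is conjugate to a multiple of $(1,\zeta,\dots,\zeta^6,0)$, where $\zeta=e^{2\pi i/7}$. So $\fs=\fsl_2$, and its roots are the two half-spin roots orthogonal to $A_6$. They have weights $\pm14$, hence degree $\frac12$ modulo $\Z$. Corollary~\ref{sl2} applies with $\sigma=\frac12$.

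For $k=28$, let $Y$ be the cyclic element of $\fl$. It is conjugate to a multiple of the previous element, so $\fs=\fsl_2$. The Cartan subalgebra $\fm\cap\fl$ has no component of degree $0$, because the exponents of $D_8$ are odd. Corollary~\ref{sl2} applies.

\smallskip\emph{$E_8$, $k=22$.} In the coordinates of \cite{Bou}, we may assume that the roots of $\fl$ are $\pm\ep_i\pm\ep_j$ and that $\eta=(0,1,2,3,4,5,7,6)$. Then $e_\al$ has degree $-\frac{13}{18}\al(v)$ modulo $\Z$, where $v=(0,1,2,3,4,5,7,24)$. The simple roots $\al_1,\dots,\al_7$ take the value $1$ on $v$. So the cyclic element $Y$ of $E_7$ has degree $-s'$.

This element is conjugate to an eigenvector of a Coxeter element of $E_7$, with a primitive $18$-th root of unity as eigenvalue. The roots that vanish on it also vanish on its six Galois conjugates, so they form a system of rank at most $2$. The other roots fall into orbits of size $18$. As $240\equiv6\bmod18$, we get $\fs=\fsl_3$.

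The map $\ad Y$ permutes cyclically the $18$ components of $\g/\fm$, so each has dimension $234/18=13$. Table~\ref{t1} gives $\dim\g'_0=14$. Hence $\fm_0$ is a line, and $\hat\fs$ has type $A_2^{(2)}$. The root $\ep_7+\ep_8$ is orthogonal to $E_7$, so its coroot spans $\fm_0$ and its root vector lies in $\fs$. This is a long root vector of $\hat\fs$, of degree $-\frac{13\cdot31}{18}\equiv-\frac7{18}$. Long roots have degrees $\pm\sigma_2$ modulo $\Z$, so $(\sigma_1,\sigma_2)=(\frac1{18},\frac7{18})$. Corollary~\ref{twisted} gives $I(\frac{13}{18},-\frac19)$.

\medskip\noindent\textbf{Case 3: Table~\ref{t1}(b), with $k=h-d$.} The roots of height $d$ include a base of a subsystem of type $C_3$ in $F_4$, and of type $A_5$ in $E_6$ and $E_7$. Let $Y\in\g_{d/h}=\g_{-s}$ be the cyclic element of the corresponding subalgebra. The commutant of that subalgebra is $\fsl_2$, $\fsl_2$ and $\fsl_3$ respectively. The rest of $\g$ is, respectively,
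\[
\textstyle\bigwedge^3_0\C^6\otimes\C^2,\qquad\bigwedge^3\C^6\otimes\C^2,\qquad(\bigwedge^2\C^6\otimes\C^3)\oplus(\bigwedge^2\C^6\otimes\C^3)^*.
\]
The eigenvalues of $Y$ on $\C^6$ are proportional to the sixth roots of unity. So its kernel has dimension $2$ on $\bigwedge^3\C^6$ and on $\bigwedge^3_0\C^6$, and dimension $3$ on $\bigwedge^2\C^6$. Hence $\fs$ is simple with $6$, $6$ and $24$ roots, that is, of type $A_2$, $A_2$ and $D_4$. Its part of degree $0$ is the Cartan subalgebra of the commutant. So $\hat\fs$ has type $A_2^{(2)}$, $A_2^{(2)}$ and $D_4^{(3)}$.

The space $\g_{d/h}$ is spanned by the root vectors that occur in $Y$ and, in $E_7$, by one root vector of $\fsl_3$. Thus $\fs_{d/h}$ has dimension $0$, $0$ and $1$. Among the positive solutions of the relation between the $\sigma_i$, this leaves only $(\sigma_1,\sigma_2)=\frac1{12}(1,4)$ in the first two cases, and $(\sigma_0,\sigma_1,\sigma_2)=\frac1{18}(1,1,3)$ in the third. Corollary~\ref{twisted} and Lemma~\ref{descent} give $I(s,1/h)$.

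\medskip\noindent\textbf{Case 4: Table~\ref{t3}.} Here $n$ is prime. Some of the roots of height $d$ form a base of a system $\Psi$, a sum of copies of $A_{n-1}$. Table~\ref{t3} gives $\Psi$ and the system $\Psi^\perp$ of roots orthogonal to it. For $n>2$, a base of $\Psi^\perp$ consists of the other roots of height $d$ and of the roots in the last column.

\begin{table}[ht]
\centering\small
\begin{tabular}[t]{cccc}
$\g$&$n$&$\Psi$&$\Psi^\perp$\\\hline
$G_2$&2&$A_1$&$A_1$\\
$F_4$&2&$2A_1$&$2A_1$\\
$E_6$&2&$3A_1$&$A_1$\\
$E_7$&2&$4A_1$&$3A_1$\\
$E_8$&2&$4A_1$&$4A_1$
\end{tabular}\qquad
\begin{tabular}[t]{ccccll}
$\g$&$n$&$\Psi$&$\Psi^\perp$&heights of the base&added roots\\\hline
$F_4$&3&$A_2$&$A_2$&$(1,4)$&$\al_2$\\
$E_6$&3&$2A_2$&$A_2$&$(1,4)$&$\al_4$\\
$E_7$&3&$2A_2$&$A_2$&$(3,6)$&$\al_3+\al_4+\al_5$\\
$E_8$&3&$2A_2$&$2A_2$&$(1,10),(7,10)$&$\al_2,\ \ep_3+\ep_6$\\
$E_8$&5&$A_4$&$A_4$&$(1,6,6,6)$&$\al_5$
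\end{tabular}
\caption{The remaining pairs $(\g,d)$, listed by $n=h/d$.}\label{t3}
\end{table}

Each copy of $\fsl_n$ in $\Psi$ contains an $n$-cycle of degree $-s$. Let $Y$ be a generic combination of these cycles. Since $n$ is prime, the Galois conjugates of the vector $(1,\zeta,\dots,\zeta^{n-1})$, $\zeta=e^{2\pi i/n}$, span the Cartan subalgebra of $\fsl_n$. It follows that $\fs$ has type $\Psi^\perp$. For $n=2$ we conclude by Corollary~\ref{sl2} and Lemma~\ref{descent}.

For $n>2$, the algebra $\fs$ is generated by the root vectors of $\Psi^\perp$. Each simple factor is an $\fsl_n$ whose simple roots have heights $(d',d,\dots,d)$, with $0<d'<d$. Regrade it so that they all have degree $d/h=1/n$. Degrees change by less than $1/n$. So, in this factor, $V$ has new degree $\geq-s$ and $N$ has positive new degree. The $n$ root vectors of new degree $-s$ form an $n$-cycle, and all but one of them lie in $V$. The sum of those $n-1$ vectors is a regular nilpotent element. Lemmas~\ref{reg} and~\ref{descent} give $I(s,1/h)$.

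\medskip
This completes the proof of Proposition~\ref{key}, and with it that of Theorem~\ref{main}.

\section{The conjectured integrable system}\label{sconj}

The family proposed in \cite{BA} is
\[
\mathcal F^{(k)}=\big(F_{j,i}\ :\ 1\leq i\leq\ell,\ \ 0\leq j\leq k(m_i+1)/h\big).
\]
We let $j$ start at $0$. This is needed for the family to contain $H$, and to agree with the main theorem of \cite{BA} when $k=h-1$.

\begin{theorem}\label{conj}
The family $\mathcal F^{(k)}$ is Liouville integrable if and only if one of the following holds:
\begin{enumerate}
\item[(1)] $\g$ has type $A$;
\item[(2)] $\gcd(k,h)$ is $1$ or $h$;
\item[(3)] $\g$ has type $C$ and $h/\gcd(k,h)$ is odd.
\end{enumerate}
In these cases $\TT$ has rank $2\sum_i\lceil km_i/h\rceil$. In all other cases the family is not independent.
\end{theorem}
\begin{proof}
Put $s=k/h$. In cases (1)--(3), the space $\g_{-s}$ contains a regular element, by Section~\ref{sclass}. In case (3) this holds because $d$ is even, so that no cycle is its own opposite, and $n$ is odd, so that opposite cycles share no eigenvalue.

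Let $L$ be admissible, with regular lowest coefficient $Y$. The vectors $\la^j\nabla P_i(L)$ then have independent lowest terms, of degrees $jh-km_i$. By Lemma~\ref{global}(4), the differentials of $\mathcal F^{(k)}$ form a basis of $S_L$, and $\codim S_L^\perp=\sum_i\lceil km_i/h\rceil$. Suppose that $[L,u]\in\tg_{>0}$. A lowest term of $u$ of degree $\leq k$ commutes with $Y$, so it can be removed by subtracting an element of $Z$. Thus $u\in Z+\tg_{>k}$. By Lemma~\ref{global}(2), $S_L^\perp=S_L$. This gives the integrability and the rank.

Conversely, suppose that the family is independent, that $1<d<h$, and that $\g$ is not of type $A$. If $n\mid m_i+1$, then $P_i(Y)$ belongs to the family, where $Y\in\g_{-s}$ is the lowest coefficient of $L$. The other $P_i$ vanish on $\g_{-s}$. We draw two consequences.

First, $(P_1,\dots,P_\ell)$ maps $\g_{-s}$ onto a dense subset of a coordinate subspace. This subspace contains the image of $\Lambda(1)$. Hence $\g_{-s}$ contains a regular semisimple element. This excludes Table~\ref{t1}(a), where $\g_{-s}$ has dimension $\ell$ and is spanned by the simple root vectors of $\fl$. It also excludes types $B$ and $D$ with $n$ odd. There, $Y$ kills the two lines of $W$ whose degrees satisfy $2u\equiv s$, so it is nilpotent on two cycles of length $n\geq3$.

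Second, $\#\{i:n\mid m_i+1\}$ is at most the codimension of a generic orbit of the maximal torus in $\g_{-s}$. By Lemma~\ref{alcove}, applied to multiples of $\rho^\vee$, the space $\g_{-s}$ is conjugate to $\g_{d/h}$ under the Weyl group. The roots of height $d$ are positive and make pairwise non-acute angles, so they are independent. The codimension is therefore at most the number of roots of height $h-d$. This gives
\begin{equation}\label{ineq}
\#\{i:n\mid m_i+1\}\leq\#\{i:m_i\leq d\}.
\end{equation}
Let $n$ be even. In types $B$ and $C$, \eqref{ineq} reads $d\leq\lceil d/2\rceil$, which is false. In type $D_\ell$, $\ell\geq4$, the left side gains $1$ if $n\mid\ell$, and the right side gains $1$ if $d=\ell-1$; the inequality is still false. The lists of exponents show that it is also false for Table~\ref{t1}(b) and Table~\ref{t3}. Only case (3) remains.
\end{proof}

\begin{example}
Let $\g=B_2$ and $k=2$. The space $\tg_{-2}$ is spanned by $e_{-\al}$ and $\la^{-1}e_\al$, where $\al$ is the root of height $2$. In the corresponding coordinates $x,y$, the functions $F_{1,1}$ and $F_{2,2}$ are multiples of $xy$ and $(xy)^2$. So the computer verification reported in \cite{BA} for type $B$ does not hold for the family as stated.
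\end{example}

One might hope to repair the conjecture by discarding the redundant functions, or by adding other polynomials. The next theorem shows that this is impossible in general. The first step of its proof is the usual solution of Lax equations by factorization, in the Grassmannian form of \cite{SW}.

\begin{theorem}\label{poly}
For every $\g$ and $k$, each polynomial constant of motion of \eqref{lax} depends algebraically on the spectral invariants.
\end{theorem}
\begin{proof}
Put $z=t^{1/h}$ and $\Lambda_1=\Lambda(1)$. Then $L=z\Lambda_1+\sum_{j=0}^kz^{-j}X_j$, and \eqref{lax} reads
\begin{equation}\label{ode}
\dot X_j=[\Lambda_1,X_{j+1}]+[X_0,X_j],\qquad X_{k+1}=0.
\end{equation}
Give $X_j$ the weight $j+1$. The corresponding scalings permute the trajectories, and the $F_{j,i}$ with $j\geq0$ are homogeneous of positive weights. Let $\mathcal N$ be their common zero set. For $L\in\mathcal N$ and $z\neq0$, the element $L(z)$ is conjugate to $z\Lambda_1$.

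\smallskip\emph{Step 1: the solutions in $\mathcal N$ are rational functions of the time $\tau$.} We work in a faithful representation, of dimension $D$. The matrix $z^{-1}L$ over $\C[z^{-1}]$ has all its values conjugate to $\Lambda_1$. Its eigenspaces are therefore free direct summands. So $L=g\,z\Lambda_1\,g^{-1}$, with $g\in GL_D(\C[z^{-1}])$ and $g(\infty)=1$.

The module of rows $\C[[z]]^D\,g\,e^{-\tau z\Lambda_1}$ lies between $z^q\C[[z]]^D$ and $z^{-q}\C[[z]]^D$, for a fixed $q$. Modulo the former, it depends polynomially on $\tau$. It is complementary to $z^{-1}\C[z^{-1}]^D$ for $\tau=0$, hence for all but finitely many $\tau$. So there is a unique factorization
\[
g_\tau=b_\tau\,g\,e^{-\tau z\Lambda_1},
\]
with $b_\tau$ a power series in $z$ and $g_\tau$ a polynomial in $z^{-1}$ with constant term $1$. The matrix $g_\tau$ is rational in $\tau$. Taking determinants shows that both factors are invertible over their rings.

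Put $L_\tau=g_\tau z\Lambda_1g_\tau^{-1}=b_\tau Lb_\tau^{-1}$. From $\dot g_\tau g_\tau^{-1}=\dot b_\tau b_\tau^{-1}-L_\tau$ we get $\dot b_\tau b_\tau^{-1}=(L_\tau)_+$. So $L_\tau$ is the solution of \eqref{lax} through $L$.

\smallskip\emph{Step 2: these solutions tend to $\Lambda$ as $\tau\to\infty$.} Let $\kappa$ be the largest of the numbers $(\deg_\tau X_j)/(j+1)$, and suppose that $\kappa\geq0$. The limits $X_j^*=\lim\tau^{-\kappa(j+1)}X_j(\tau)$ define a point $L^*\neq\Lambda$ of $\mathcal N$. The left side of \eqref{ode} is $o(\tau^{\kappa(j+2)})$, so $[L^*,L^*_-]=0$. As $L^*$ is admissible, we have $L^*_-=\sum c_i(z)\nabla P_i(L^*)$ with Laurent polynomials $c_i$.

Put $C(z)=\sum c_i(z)\nabla P_i(z\Lambda_1)$. This Laurent polynomial takes its values in the Cartan subalgebra centralizing $\Lambda_1$. For $z\neq0$, the elements $L^*_-(z)$ and $L^*_+(z)$ are conjugate to $C(z)$ and $z\Lambda_1-C(z)$. Comparing eigenvalues, we see that $C$ tends to $0$ at $\infty$ and is bounded near $0$. Hence $C=0$ and $L^*=z\Lambda_1+X_0^*$. Letting $z\to0$ shows that $X^*_0\in\h$ is nilpotent, hence zero. This contradicts $L^*\neq\Lambda$.

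\smallskip\emph{Step 3: conclusion.} Put $\|L\|=\max_j\|X_j\|^{1/(j+1)}$. Define $\|F(L)\|$ in the same way from the $F_{j,i}$, $j\geq0$, and their weights. By Step 2, the flow along a suitable path in complex time takes any point of $\mathcal N$ of norm $1$ to a point of norm less than $\frac12$. The same then holds for nearby points. By compactness and homogeneity, there is an $\ep>0$ such that the flow can halve $\|L\|$ whenever $\|F(L)\|<\ep\|L\|$.

So the closure of the trajectory of $L$ meets the ball of radius $\|F(L)\|/\ep$. A polynomial constant of motion is therefore bounded on each fibre of $F$, and hence constant on each irreducible component of the fibre. This proves the theorem.
\end{proof}

\begin{corollary}\label{nopoly}
Suppose that $k$ divides $h$ and that $\tg_{-k}$ consists of nilpotent elements. Then no Liouville integrable family of polynomials on $\TT$ contains $H$. This applies to
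\[
(\g,k)=(G_2,2),\ (F_4,3),\ (E_6,3),\ (E_7,2),\ (E_8,2),\ (E_8,3),\ (E_8,5),
\]
to $(B_\ell,2)$ for odd $\ell\geq3$, and to $(D_\ell,2)$ for even $\ell\geq4$.
\end{corollary}
\begin{proof}
By Theorem~\ref{poly}, such a family would force $S_L^\perp=S_L$ for generic $L$. Now $F_{j,i}$ vanishes when $jh=k(m_i+1)$, by nilpotency. It is a Casimir function when $jh\geq km_i$, because $\la^j\nabla P_i(L)$ then lies in $Z_{\geq0}$. By \eqref{count},
\[
\dim S_L+\codim S_L^\perp\leq\Sigma(k)=(k+1)\ell<\dim\TT,
\]
a contradiction. For the listed pairs, nilpotency was shown in the proof of Theorem~\ref{conj}; in types $B$ and $D$ the two cycles found there exhaust $W$.
\end{proof}

For instance, for $G_2$ at level $2$ the phase space has dimension $7$, so at least four functions are needed. The only non-constant spectral invariants are $F_{0,1}$, $F_{0,2}$ and $F_{1,2}$.

\begin{remark}
In type $C$ for all $k$, and in types $B$ and $D$ for odd $k$, only Lemma~\ref{reg}, Corollary~\ref{sl2} and Lemma~\ref{descent} were used. Their proofs show more: for generic $L$, the condition $[L,u]\in\tg_{>0}$ forces $u$ into the sum of $\hat\g_{>k/h}$ and the centralizer of $L$ in $\hat\g$. So $S_L^\perp=S_L$, and a subfamily of $\mathcal F^{(k)}$ is Liouville integrable in these cases. We have not determined the full list of pairs $(\g,k)$ for which such a subfamily exists.
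\end{remark}

\end{document}
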